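\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{defi}{Definition}[section]
\newtheorem{NB}{\textbf{\underline{Remark}}}

\newcommand{\R}{\mathbb R}
\newcommand{\Ge}{\mathbb G}
\newcommand{\bbb}{\mathbb{B}}
\newcommand{\tbbb}{\tilde{\mathbb{B}}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\odot}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
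\DeclareMathOperator{\osc}{osc}

\title{Coupling Brownian motions on free, step 2 Carnot groups with a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bénéfice has shown that two subRiemannian Brownian motions on the free, step $2$ Carnot group $\Ge_n$ can be coupled successfully and efficiently. We give a short, explicit and self-contained proof of this theorem. The difference of the two driving paths is kept in a linear space along which all the Lévy areas are affine. The meeting of the positions and of all the areas then reduces to the meeting of two real Brownian motions coupled by reflection. Our estimate holds at all times, and the two constants, of order $n^2$ in the original statement, become of order $n$ and $\sqrt n$. The comparison with exit times, and thus gradient estimates, follow with little extra work.
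\end{abstract}

\section{Introduction}
\subsection{Motivation}

A coupling $(\bbb_t,\tbbb_t)_t$ of two diffusions is successful when the meeting time
$\tau:=\inf\{t\geq0\ |\ \bbb_t=\tbbb_t\}$
is a.s.\ finite. The tail of $\tau$ bounds the total variation distance between the laws at time $t$, and the coupling is efficient when these two quantities decay at the same rate. Such couplings give gradient estimates for the heat semi-group. If $\tau$ can also be compared with the exit time from a domain, they give gradient estimates for harmonic functions, by the method of Cranston~\cite{Cranston}.

On a step $2$ Carnot group, one has to couple Euclidean Brownian motions together with their Lévy areas. Co-adapted solutions are due to Ben Arous, Cranston and Kendall~\cite{BCK} in the plane and to Kendall~\cite{Kendall} in every dimension. On the Heisenberg group, Banerjee, Gordina and Mariano~\cite{BGM} showed that efficiency requires some knowledge of the future. They obtained it by looking ahead on intervals of geometrically growing length, as Banerjee and Kendall~\cite{BK} had done for the Kolmogorov diffusion. When there is only one area and the starting points lie in the same fiber, Luo and Neel~\cite{LN} found a maximal coupling given by one isometry.

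For the free group $\Ge_n$, which carries $\frac{n(n-1)}2$ areas, we know of two ways to obtain an efficient coupling.
\begin{itemize}
\item The construction of Bénéfice~\cite{Ben} has $n$ stages. The horizontal parts are coupled first, and the areas accumulated meanwhile are estimated. The lines of the matrix of areas are then coupled one after another, by means of Karhunen--Loève expansions and of the inverse Wishart distribution.
\item Arnaudon, Bénéfice, Bonnefont and Féral~\cite{ABBF} bound the total variation distance at a fixed time, using a Legendre expansion of the areas and Wishart matrices. Their coupling is not successful. Their bound can be combined with the general existence theorem for maximal couplings~\cite{SS}, but the resulting coupling is not explicit.
\end{itemize}

\subsection{Main results}

Let $\so(n)$ be the space of real skew-symmetric $n\times n$ matrices, with the norm $\|z\|_2:=\big(\sum_{i<j}z_{i,j}^2\big)^{1/2}$. For column vectors $x,y\in\R^n$, put $x\symp y:=xy^t-yx^t$. Thus $\|x\symp y\|_2^2=\|x\|_2^2\|y\|_2^2-\langle x,y\rangle^2$.

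\begin{defi}
For $n\geq2$, $\Ge_n$ is the set $\R^n\times\so(n)$ with the product
\[
(x,z)\star(\tx,\tz):=\Big(x+\tx,\ z+\tz+\frac12x\symp\tx\Big).
\]
\end{defi}

\begin{thm}\label{thm:main}
Let $n\geq2$, let $g=(x,z)$ and $\tg=(\tx,\tz)$ belong to $\Ge_n$, and write $g^{-1}\star\tg=(\tx-x,\zeta)$. There is a successful coupling of Brownian motions on $\Ge_n$ started from $(g,\tg)$ such that, for every $t>0$,
\begin{equation}\label{eq:main}
\pr(\tau>t)\leq\eps(t):=2\sqrt\pi\,n\,\frac{\|x-\tx\|_2}{\sqrt t}+4\sqrt{\pi n}\,\frac{\|\zeta\|_2}{t}.
\end{equation}
\end{thm}

\begin{NB}
Theorem 1.1 of~\cite{Ben} is the same statement for $t\geq\beta_n\|x-\tx\|_2^2$, with $2\sqrt\pi\,n$ and $4\sqrt{\pi n}$ replaced by
\[
C_1(n)=4\sqrt{\beta_n}\,(n-1)+\frac1{\sqrt\pi}\quad\text{and}\quad C_2(n)=2\beta_n,
\quad\text{where }\beta_n=2\sqrt{\pi n}\,(n-1)^{\frac32}.
\]
Clearly $C_2(n)\geq4\sqrt{\pi n}$. Since $\beta_n\geq\pi$ and $2(n-1)\geq n$, we also have $C_1(n)\geq2\sqrt\pi\,n$. So Theorem~\ref{thm:main} contains that result for every $n\geq 2$. We claim no improvement of the fixed-time constants of~\cite{ABBF}.
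\end{NB}

The proof rests on a linear space $E$ of paths such that $\int p\symp dq=0$ for all $p,q\in E$. This identity is used twice. First, it makes the meeting condition affine in the difference $h\in E$ of the two driving paths. So if $h_k$ is a difference which makes the processes meet by time $T_k$, any finite combination $\sum c_kh_k$ with $\sum c_k=1$ makes them meet too. Second, it shows that $h_k$ can be computed without looking at the components of the noise along $E$. We are therefore free to couple these components, and one real reflection coupling produces suitable weights $c_k$.

There is thus only one stage. No series expansion, Wishart matrix or abstract maximal coupling is needed. Besides elementary Gaussian facts, we use the reflection principle and the mean of the inverse of a chi-square variable.

In Theorem~\ref{thm:exit} we check that this coupling also satisfies the second main estimate of~\cite{Ben}, which compares $\tau$ with exit times.

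\begin{NB}
Several ingredients come from earlier work. The reflection coupling is classical~\cite{LR}. Geometric time intervals, and the reflection of an auxiliary real Brownian motion to couple Gaussian coefficients, are used in~\cite{BK,BGM,Ben}. Treating the position and the areas together, by solving $\sum_ju_j\symp\eta_j=Z$ for Gaussian vectors $\eta_j$ which are left untouched, is the idea of~\cite{ABBF}. Remark 2 of~\cite{Ben} suggests that repeating the fixed-time strategy should succeed, at least from a common fiber. Our contribution is the space $E$, which serves all time scales and all starting points at once, and the direct solution of the linear equation in Lemma~\ref{lem:linear}.
\end{NB}

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} records how the areas change when the driving path is shifted. Theorem~\ref{thm:main} is proved in Section~\ref{sec:coupling}. The last two sections are applications and play no part in that proof: Section~\ref{sec:exit} deals with exit times and Section~\ref{sec:grad} with gradients.

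\section{Brownian motion on the free, step 2 Carnot groups}\label{sec:prelim}

A Brownian motion on $\Ge_n$ started from $(x,z)$ is a process
\[
\bbb_t=(X_t,z_t),\qquad z_t=z+\frac12\int_0^tX_s\symp dX_s,
\]
where $X$ is a Brownian motion on $\R^n$ started from $x$, and the Itô integral is taken in the filtration of $X$. For $g'\in\Ge_n$, the process $g'\star\bbb$ is again a Brownian motion.

When one of two continuous paths $p,\omega$ is locally Lipschitz, $\int p\symp d\omega$ denotes the pathwise Riemann--Stieltjes integral. It agrees with the Wiener integral if $p$ is deterministic and $\omega$ is Brownian. Integrals without bounds are over $[0,\infty)$. The next lemma requires no adaptedness of $h$.

\begin{lemme}\label{lem:shift}
Let $\bbb=(X_t,z_t)_t$ and $\tbbb=(\tX_t,\tz_t)_t$ be Brownian motions on $\Ge_n$, defined on the same probability space and started from $(0,0)$ and $(a,\zeta)$. Suppose that $h:=\tX-X$ has locally Lipschitz paths. Then a.s., for all $t\geq0$,
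\[
\bbb_t^{-1}\star\tbbb_t=\Big(h(t),\ \zeta+\int_0^th\symp dX+\frac12\int_0^th\symp dh\Big).
\]
\end{lemme}

\begin{proof}
Both Itô integrals are limits in probability of Riemann sums. Substitute $\tX=X+h$ in these sums. The terms containing $h$ converge pathwise, so
\[
\tz_t-z_t=\zeta+\frac12\int_0^t\big(h\symp dX+X\symp dh+h\symp dh\big)
\]
a.s.\ for each $t$, hence for all $t$ by continuity. As $X_0=0$, integration by parts gives $\int_0^tX\symp dh=X_t\symp h(t)+\int_0^th\symp dX$. It remains to note that the second coordinate of $\bbb_t^{-1}\star\tbbb_t$ is $\tz_t-z_t-\frac12X_t\symp h(t)$.
\end{proof}

\section{The coupling strategy}\label{sec:coupling}

By left translation we may take $g=(0,0)$ and $\tg=(a,\zeta)$ with $a:=\tx-x$. We assume $g\neq\tg$, the other case being trivial.

\subsection{A space of paths which create no area}

Set $T_0:=\|a\|_2^2+\|\zeta\|_2$ and $T_k:=2^kT_0$. Since $\|a\|_2\leq\sqrt{T_0}$, we have $\eps(T_0)\geq1$. For $k\geq0$, cut the \emph{block} $[T_k/2,T_k]$ into $2n$ consecutive intervals $I_{k,0},\dots,I_{k,m}$ of length $\ell_k$, where
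\[
m:=2n-1,\qquad\ell_k:=\frac{T_k}{4n}.
\]
The first interval carries a \emph{ramp}: the continuous function $\psi_k$ which equals $1$ before $I_{k,0}$, equals $0$ after it, and is affine on it. Each of the others carries an \emph{arch}:
\[
\phi_{k,j}(t):=\sqrt{\frac2{\ell_k}}\,\sin\Big(\frac{\pi(t-\min I_{k,j})}{\ell_k}\Big)\one_{I_{k,j}}(t),\qquad1\leq j\leq m.
\]
The arches are orthonormal in $L^2(\R_+)$. Let $E_k$ be the space of paths
\[
p=\lambda\psi_ka+\sum_{j=1}^m\phi_{k,j}u_j,\qquad\lambda\in\R,\quad u_1,\dots,u_m\in\R^n,
\]
with the Euclidean norm
\begin{equation}\label{eq:norm}
\|p\|_E^2:=\int\|\dot p(t)\|_2^2\,dt=\frac{\lambda^2\|a\|_2^2}{\ell_k}+\frac{\pi^2}{\ell_k^2}\sum_{j=1}^m\|u_j\|_2^2.
\end{equation}
Such a path is constant before the $k$-th block and zero after it. We write $p^\circ:=p-p(0)$, and we denote by $E$ the linear span of all the $E_k$.

\begin{lemme}\label{lem:iso}
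For all $p,q\in E$, $\int p\symp dq=0$. Consequently, for $p\in E$, the integral $\int p\symp d\omega$ is unchanged when a continuous path $\omega$ is replaced by $\omega+\sum_{k\geq0}q_k^\circ$ with $q_k\in E_k$.
\end{lemme}

\begin{proof}
On $[0,T_0/2]$ and on each $I_{k,0}$, both $p$ and $q$ take their values in $\R a$, so $p\symp\dot q=0$. On $I_{k,j}$ with $j\geq1$, we have $p=\lambda a+\phi u$ and $dq=u'\,d\phi$, where $\phi=\phi_{k,j}$ and $\lambda,u,u'$ are constant. This interval contributes
\[
\lambda\,a\symp u'\int d\phi+u\symp u'\int\phi\,d\phi=0,
\]
because $\phi$ vanishes at both ends. The second claim follows, as only finitely many $q_k^\circ$ are nonzero on the support of $p$.
\end{proof}

Let $W$ be a standard Brownian motion on $\R^n$. Each $E_k$ contains a path which cancels both $a$ and $\zeta$:

\begin{prop}\label{prop:control}
For every $k\geq0$ there is a random element $h_k$ of $E_k$, which is a measurable function of the integrals $\int p\symp dW$, $p\in E_k$, such that
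\[
h_k(0)=a,\qquad\int h_k\symp dW=-\zeta\ \text{ a.s.},\qquad\esp\big[\|h_k\|_E\big]\leq\sqrt{2\pi}\,\eps(T_{k+1}).
\]
\end{prop}

We prove this in Subsection~\ref{subsec:control}, after deducing the theorem. Note that $h_k\neq0$ a.s., since $(a,\zeta)\neq(0,0)$.

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

\emph{Splitting the noise.} Let $f$ range over an orthonormal basis of $E_k$, and put
\[
G_k:=\sum_f\Big(\int\langle\dot f,dW\rangle\Big)f,\qquad Y:=W-\sum_{k\geq0}G_k^\circ.
\]
The blocks do not overlap, so the derivatives $\dot f$, for all $k$ together, are orthonormal in $L^2(\R_+,\R^n)$. Hence the $G_k$ are independent standard Gaussian vectors of the spaces $E_k$. The process $Y$ is jointly Gaussian with them, and the covariance of $Y_t$ with $\int\langle\dot f,dW\rangle$ is $f^\circ(t)-f^\circ(t)=0$. So $Y$ is independent of $(G_k)_k$.

By Lemma~\ref{lem:iso}, $\int p\symp dW=\int p\symp dY$ for all $p\in E$. Therefore \emph{every $h_k$ is a function of $Y$}. Write $G_k=\gamma_kh_k+G_k^\perp$ with $G_k^\perp$ orthogonal to $h_k$ in $E_k$. Given $Y$, the variables $\gamma_k$ and $G_k^\perp$, $k\geq0$, are all independent, and $\gamma_k$ has law $\mathcal N(0,\|h_k\|_E^{-2})$. In other words, the $\gamma_k$ are distributed as the increments of a real Brownian motion between the times
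\[
s_{-1}:=0,\qquad s_k:=\sum_{i=0}^k\|h_i\|_E^{-2}.
\]

\medskip\noindent
\emph{The reflection.} Let $V$ be a real Brownian motion started from $1$ and independent of $W$, and let $\rho$ be its hitting time of $\frac12$. Put $\tV:=1-V$ on $[0,\rho]$ and $\tV:=V$ afterwards, so that $\tV$ is a Brownian motion started from $0$. Define
\[
G_k':=(V_{s_k}-V_{s_{k-1}})h_k+G_k^\perp,\qquad\tG_k':=(\tV_{s_k}-\tV_{s_{k-1}})h_k+G_k^\perp.
\]
Given $Y$, each of the sequences $(G_k')_k$ and $(\tG_k')_k$ has the same law as $(G_k)_k$. Hence
\[
X:=Y+\sum_{k\geq0}(G_k')^\circ\qquad\text{and}\qquad\tX:=a+Y+\sum_{k\geq0}(\tG_k')^\circ
\]
are Brownian motions on $\R^n$ started from $0$ and $a$. Our coupling consists of the associated Brownian motions $\bbb$ and $\tbbb$ on $\Ge_n$, started from $(0,0)$ and $(a,\zeta)$.

\medskip\noindent
\emph{The coupling rate.} Let $K:=\inf\{k\geq0\ |\ s_k\geq\rho\}$. By the reflection principle,
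\[
\pr(K>k\ |\ Y)=\pr(\rho>s_k\ |\ Y)\leq\frac1{\sqrt{2\pi s_k}}\leq\frac{\|h_k\|_E}{\sqrt{2\pi}}.
\]
With Proposition~\ref{prop:control}, and with $\eps(T_0)\geq1$ for the case $k=0$, this gives
\begin{equation}\label{eq:K}
\pr(K\geq k)\leq\eps(T_k)\qquad\text{for all }k\geq0.
\end{equation}
In particular $K$ is a.s.\ finite. Given $t>0$, apply \eqref{eq:K} to the first $k$ such that $T_k>t$. As $\eps$ is decreasing, we get
\begin{equation}\label{eq:TK}
\pr(T_K>t)\leq\eps(t).
\end{equation}

\medskip\noindent
\emph{The processes coincide from time $T_K$ on.} We have $\tG_k'-G_k'=c_kh_k$, where $c_k$ is the increment of $\tV-V$ over $[s_{k-1},s_k]$. The process $\tV-V$ starts from $-1$ and vanishes from time $\rho$ on. So $c_k=0$ for $k>K$, and $\sum_{k\leq K}c_k=1$. Therefore
\[
h:=\tX-X=a+\sum_{k\leq K}c_k(h_k-a)=\sum_{k\leq K}c_kh_k.
\]
This path belongs to $E$ and vanishes on $[T_K,\infty)$. Lemma~\ref{lem:iso}, applied pathwise, gives
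\[
\int h\symp dh=0\qquad\text{and}\qquad\int h\symp dX=\int h\symp dW=\sum_{k\leq K}c_k\int h_k\symp dW=-\zeta.
\]
By Lemma~\ref{lem:shift}, $\bbb_t=\tbbb_t$ for all $t\geq T_K$. Thus $\tau\leq T_K$, and \eqref{eq:TK} proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop:control}}\label{subsec:control}

We need to solve one linear equation with Gaussian coefficients.

\begin{lemme}\label{lem:linear}
Let $\eta_1,\dots,\eta_m$ be independent standard Gaussian vectors of $\R^n$, with $m=2n-1$. There are linear maps $u_1,\dots,u_m:\so(n)\to\R^n$, depending measurably on $(\eta_j)_j$, such that for every $Z\in\so(n)$
\[
\sum_{j=1}^mu_j(Z)\symp\eta_j=Z\ \text{ a.s.}\qquad\text{and}\qquad\esp\Big[\sum_{j=1}^m\|u_j(Z)\|_2^2\Big]=\frac{\|Z\|_2^2}{2n}.
\]
\end{lemme}

\begin{proof}
Let $H$ be the $n\times m$ matrix with columns $\eta_j$, and let $r_1,\dots,r_n\in\R^m$ be its rows. If $U$ has columns $u_j$, then $\sum_ju_j\symp\eta_j=UH^t-HU^t$.

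Fix $i<l$. Let $\Pi$ be the orthogonal projection of $\R^m$ onto the orthogonal complement of the $n-2$ rows other than $r_i,r_l$. It is independent of $(r_i,r_l)$ and has rank $n+1$ a.s. So $S:=\|\Pi r_i\|_2^2+\|\Pi r_l\|_2^2$ is a chi-square variable with $2n+2$ degrees of freedom, and $\esp[1/S]=\frac1{2n}$. Let $U^{i,l}$ be the matrix whose $i$-th row is $\Pi r_l/S$, whose $l$-th row is $-\Pi r_i/S$, and whose other rows are zero. The only off-diagonal entries of $U^{i,l}H^t$ which can be nonzero are $\|\Pi r_l\|_2^2/S$ at $(i,l)$ and $-\|\Pi r_i\|_2^2/S$ at $(l,i)$. Hence, with $(e_i)_i$ the canonical basis,
\[
U^{i,l}H^t-H(U^{i,l})^t=e_i\symp e_l,\qquad\esp\big[\|U^{i,l}\|_{HS}^2\big]=\esp[1/S]=\frac1{2n}.
\]

Given two distinct pairs, choose an index $b$ which belongs to only one of them. Replacing $r_b$ by $-r_b$ preserves the law of $H$ and all the $\Pi$ and $S$, and it changes the sign of the Hilbert--Schmidt product of the two matrices. This product thus has mean zero. We can take for $u_j(Z)$ the columns of $\sum_{i<l}Z_{i,l}U^{i,l}$.
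\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Put
\[
\eta_j:=\int\phi_{k,j}\,dW,\qquad Z:=\zeta+a\symp\int\psi_k\,dW,\qquad h_k:=\psi_ka-\sum_{j=1}^m\phi_{k,j}\,u_j(Z).
\]
The $\eta_j$ are independent standard Gaussian vectors, so Lemma~\ref{lem:linear} applies. It gives $\int h_k\symp dW=(Z-\zeta)-Z=-\zeta$, and clearly $h_k(0)=a$. The integrals $\int p\symp dW$, $p\in E_k$, determine $Z$ and all the $u\symp\eta_j$, $u\in\R^n$. As $n\geq2$, they determine the $\eta_j$, and thus $h_k$.

The ramp $\psi_k$ vanishes on the arches of the $k$-th block, so $Z$ is independent of $(\eta_j)_j$. Moreover $\int\psi_k^2\,dt\leq(2n+1)\ell_k$, so
\[
\esp\big[\|Z\|_2^2\big]=\|\zeta\|_2^2+(n-1)\|a\|_2^2\int\psi_k^2\,dt\leq\|\zeta\|_2^2+n(2n-1)\ell_k\|a\|_2^2.
\]
By \eqref{eq:norm} and Lemma~\ref{lem:linear}, and because $1+\pi^2(n-\frac12)\leq\pi^2n$,
\[
\esp\big[\|h_k\|_E^2\big]=\frac{\|a\|_2^2}{\ell_k}+\frac{\pi^2\,\esp[\|Z\|_2^2]}{2n\ell_k^2}
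\leq\frac{\pi^2n\|a\|_2^2}{\ell_k}+\frac{\pi^2\|\zeta\|_2^2}{2n\ell_k^2}.
\]
Taking square roots and using $\ell_k=T_k/(4n)$, we obtain
\[
\esp\big[\|h_k\|_E\big]\leq2\pi n\frac{\|a\|_2}{\sqrt{T_k}}+2\pi\sqrt{2n}\,\frac{\|\zeta\|_2}{T_k}=\sqrt{2\pi}\,\eps(2T_k).\qedhere
\]
\end{proof}

\section{Coupling time and exit time from a domain}\label{sec:exit}

As in~\cite{Ben}, we use the pseudo-distance $\bd(g,\tg):=(\|x-\tx\|_2^2+\|\zeta\|_2)^{1/2}$. For an open set $D\subsetneq\Ge_n$ and $g\in D$, let $\delta_g:=\bd(g,D^c)$. We write $\tau_D(\bbb)$ for the exit time of $\bbb$ from $D$. The letter $C$ denotes universal constants, which may change from line to line.

\begin{thm}\label{thm:exit}
If $0<\bd(g,\tg)\leq\delta_g/2$, the coupling of Section~\ref{sec:coupling} satisfies
\[
\pr\big(T_K\geq\tau_D(\bbb)\wedge\tau_D(\tbbb)\big)\leq Cn^{\frac32}\Big(\frac{\|x-\tx\|_2}{\delta_g}+\frac{\|\zeta\|_2}{\delta_g^2}\Big).
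\]
\end{thm}

Since $\tau\leq T_K$ and $n^{3/2}\delta_g^{-2}\leq1+n^3\delta_g^{-4}$, our coupling obeys in particular the bound of Theorem 5.2 in~\cite{Ben}.

\begin{proof}
The function $N(x,z):=\max(\|x\|_2,\|z\|_2^{1/2})$ is subadditive for $\star$, because $\|x\symp y\|_2\leq\|x\|_2\|y\|_2$. It also satisfies $N(g^{-1}\star g')\leq\bd(g,g')\leq\sqrt2\,N(g^{-1}\star g')$. Put
\[
r:=\delta_g/5,\qquad M:=\sup_{s\leq T_K}N(g^{-1}\star\bbb_s),\qquad\tilde M:=\sup_{s\leq T_K}N(\tg^{-1}\star\tbbb_s).
\]
As $\sqrt2(\frac12+\frac15)<1$, both processes stay in $D$ on $[0,T_K]$ when $M<r$ and $\tilde M<r$. We bound $\pr(M\geq r)$. The same argument, with $\tV$ in place of $V$, applies to $\tilde M$.

Let $T_{-1}:=0$ and $R_k:=\sup_{T_{k-1}\leq s\leq T_k}N(\bbb_{T_{k-1}}^{-1}\star\bbb_s)$, so that $M\leq\sum_{k\leq K}R_k$. For a Brownian motion started from $(0,0)$ we have $\esp[\|X_T\|_2^4]=n(n+2)T^2$ and $\esp[\|z_T\|_2^2]=n(n-1)T^2/8$. Doob's inequality thus gives $\esp[R_k^4]\leq Cn^2T_k^2$.

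We claim that $R_k$ is independent of the event $\{K\geq k\}$. This is trivial for $k=0$. For $k\geq1$, $R_k$ is a function of $G_k'$ and of the increments of $Y$ on the $k$-th block. Given $Y$, the event $\{K\geq k\}=\{\rho>s_{k-1}\}$ depends only on $V$ up to time $s_{k-1}$. It is therefore conditionally independent of $G_k'$, whose conditional law does not depend on $Y$. Its conditional probability is a function of $s_{k-1}$, hence of $W$ on $[0,T_{k-1}]$, whereas the increments of $Y$ on the $k$-th block are functions of those of $W$ on that block. This proves the claim.

Let $t>0$. Since $s\mapsto s\,\eps(s)$ is nondecreasing, \eqref{eq:K} yields, for $T_k\leq t$,
\[
\esp\big[R_k^4\one_{\{K\geq k\}}\big]\leq Cn^2T_k^2\,\eps(T_k)\leq Cn^2T_k\,t\,\eps(t).
\]
By Minkowski's inequality in $L^4$ and $\sum_{T_k\leq t}T_k^{1/4}\leq Ct^{1/4}$, we get $\esp[M^4\one_{\{T_K\leq t\}}]\leq Cn^2t^2\eps(t)$. Then \eqref{eq:TK} and Markov's inequality give
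\[
\pr(M\geq r)\leq\Big(1+\frac{Cn^2t^2}{r^4}\Big)\eps(t).
\]
The choice $t=r^2/n$ ends the proof.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

We close with the usual consequences, obtained as in~\cite{Cranston,BGM,Ben}. Let $\bar X_if(g):=\frac{d}{ds}\big|_{s=0}f(g\star(se_i,0))$ and $\|\nabla_{\mathcal H}f\|^2:=\sum_i(\bar X_if)^2$. The Brownian motion has generator $L=\frac12\sum_i\bar X_i^2$, and we denote its semi-group by $P_t$.

\begin{cor}
Let $n\geq2$ and $t>0$.
\begin{enumerate}
\item For any starting points, $d_{TV}\big(\mathcal L(\bbb_t),\mathcal L(\tbbb_t)\big)\leq\eps(t)$.
\item If $f$ is bounded and measurable, then $\|\nabla_{\mathcal H}P_tf\|\leq4\sqrt\pi\,n\,\|f\|_\infty/\sqrt t$.
\item If $D$ is bounded and open, and $f\in\mathcal C(\bar D)\cap\mathcal C^2(D)$ satisfies $Lf=0$ in $D$, then $\|\nabla_{\mathcal H}f(g)\|\leq Cn^{3/2}\osc_D(f)/\delta_g$ for all $g\in D$, where $\osc_D(f):=\sup_Df-\inf_Df$.
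\end{enumerate}
\end{cor}

\begin{proof}
The processes agree from time $T_K$ on, so \eqref{eq:TK} gives the first point, as well as $|P_tf(g)-P_tf(\tg)|\leq2\|f\|_\infty\eps(t)$. For the third point, $f(g)=\esp[f(\bbb_{\tau_D(\bbb)})]$ and likewise for $\tg$. The two exit points coincide outside the event of Theorem~\ref{thm:exit}, so $|f(g)-f(\tg)|$ is at most $\osc_D(f)$ times the probability of that event. In both inequalities take $\tg=g\star(su,0)$ with $\|u\|_2=1$, divide by $s$ and let $s\downarrow0$. The function $P_tf$ is smooth by Hörmander's theorem, and the last two points follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBF}
M.~Arnaudon, M.~Bénéfice, M.~Bonnefont and D.~Féral.
A coupling strategy for Brownian motions at fixed time on Carnot groups using Legendre expansion.
\emph{Electron. J. Probab.} 30, no.~75, 1--32, 2025.

\bibitem{BGM}
S.~Banerjee, M.~Gordina and P.~Mariano.
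Coupling in the Heisenberg group and its applications to gradient estimates.
\emph{Ann. Probab.} 46, 3275--3312, 2018.

\bibitem{BK}
S.~Banerjee and W.~S.~Kendall.
Coupling the Kolmogorov diffusion: maximality and efficiency considerations.
\emph{Adv. in Appl. Probab.} 48(A), 15--35, 2016.

\bibitem{BCK}
G.~Ben Arous, M.~Cranston and W.~S.~Kendall.
Coupling constructions for hypoelliptic diffusions: two examples.
In \emph{Stochastic Analysis}, Proc. Sympos. Pure Math. 57, 193--212. Amer. Math. Soc., 1995.

\bibitem{Ben}
M.~Bénéfice.
Non co-adapted couplings of Brownian motions on free, step 2 Carnot groups.
arXiv:2407.06593, 2024.

\bibitem{Cranston}
M.~Cranston.
Gradient estimates on manifolds using coupling.
\emph{J. Funct. Anal.} 99, 110--124, 1991.

\bibitem{Kendall}
W.~S.~Kendall.
Coupling all the Lévy stochastic areas of multidimensional Brownian motion.
\emph{Ann. Probab.} 35, 935--953, 2007.

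\bibitem{LR}
T.~Lindvall and L.~C.~G.~Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.} 14, 860--872, 1986.

\bibitem{LN}
L.~Luo and R.~W.~Neel.
Non-Markovian maximal couplings and a vertical reflection principle on a class of sub-Riemannian manifolds.
arXiv:2402.13976, 2024.

\bibitem{SS}
M.~Yu.~Sverchkov and S.~N.~Smirnov.
Maximal coupling of $D$-valued processes.
\emph{Soviet Math. Dokl.} 41, 352--354, 1990.

\end{thebibliography}
\end{document}
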